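\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{The Truncated Moment Problem of Arbitrary Order\\
for Weakly Correlated Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give checkable conditions for the existence of a point process whose
first $n$ correlation functions are prescribed, for arbitrary $n$. They
are expressed through a single norm on the Ursell functions, built from
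$L^2$ norms and operator norms. Data of norm at most $c_n$ are realizable.
Conversely, if data of order $2n-1$ are realizable together with their
negatives, then their terms up to order $n$ have norm at most $C_n$. The
constants depend only on $n$, not on the space or the intensity, and no
absolute integrability is assumed. For data of finite norm we deduce that,
boundary cases aside, positivity of the structure factor is the only
condition for realizability in the high density (Kac) limit, and
positivity of the correlation functions is the only one at low density.
Hard cores and the superposition approximation are also treated.
\end{abstract}

{\small\noindent\textbf{Keywords:} truncated moment problem; point
process; realizability; Ursell functions

\noindent\textbf{Mathematics Subject Classification:} 44A60, 60G55, 60H07,
82B21}

\section{Introduction}

Let $\lambda$ be a $\sigma$-finite measure on a standard Borel space $X$,
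and for $k=1,\ldots,n$ let $g_k$ be a symmetric measurable function on
$X^k$. We ask whether some point process $\xi$ on $X$, with multiple
points allowed, has the $g_k$ as its correlation functions relative to
$\lambda$:
\begin{equation}
 E\sum_{x\in\xi^{(k)}}f(x)=\int f g_k\,d\lambda^k,\qquad f\ge0.
\end{equation}
Here $\xi^{(k)}$ consists of the ordered $k$-tuples of different particles
of $\xi$. It is equivalent to prescribe the Ursell functions $h_k$,
defined by
\begin{equation}\label{ursell}
 g_k(x)=\sum_\pi\prod_{B\in\pi}h_{|B|}(x_B),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,k\}$ and
$x_B=(x_i)_{i\in B}$. Since $g_1$ can be absorbed into $\lambda$, we call
$h^{(n)}=(h_2,\ldots,h_n)$ \emph{realizable} if a process exists with
these Ursell functions and $h_1=1$. The Poisson process realizes
$h^{(n)}=0$. When $X=\R^d$ and $\lambda=\rho\,dx$ we speak of
realizability at density $\rho$.

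If $X$ is one point this is the truncated moment problem on $\N_0$, which
Infusino, Kuna, Lebowitz and Speer \cite{IKLS} solved for every $n$,
extending the Percus--Yamada condition \cite{Ya} for $n=2$. Their
motivation was the case $X=\R^d$. In the theory of fluids, approximation
schemes produce candidates for the pair and triplet correlations, and one
wants a usable test of whether these belong to any process. The conditions
of \cite{IKLS}, applied to the number of particles in a region, are
necessary for this. The difficulty lies in sufficiency, where all regions
must be handled at once.

General necessary and sufficient conditions are known \cite{KLS11,LM}, but
they require testing the data against all nonnegative polynomials in the
configuration. A finite exact criterion is hardly to be expected: already
on $\Z^d$ the truncated moment problem is undecidable for large fixed
dimension and order \cite{OI}. In practice one mostly uses two elementary
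necessary conditions,
\begin{equation}\label{elem}
 g_k\ge0\qquad\text{and}\qquad S:=1+H\ge0,
\end{equation}
where $H$ is the operator on $L^2(\lambda)$ with kernel $h_2$; see for
example \cite{CL,TS}. For translation invariant data $S$ acts in Fourier
space as multiplication by the structure factor.

Apart from special constructions, such as renewal and determinantal
processes \cite{CL}, the known sufficient conditions come mainly from low
density expansions. Ambartzumian and Sukiasian \cite{AS} realized any
$h_2$ with $-1\le h_2\le0$ and $\rho\int|h_2|\le1/e$. Kuna, Lebowitz and
Speer \cite{KLS07}, and later Frommer \cite{Fr}, replaced the sign
condition by stability conditions, and Koralov \cite{Ko} obtained
realizations by Gibbs measures. For $n=3$, Proposition~4.1 of \cite{KLS07}
assumes in addition a hard core and a triplet function which agrees with
the superposition approximation beyond a finite range; higher closures are
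discussed in \cite{Fr}. These results require absolutely integrable
correlations and a density small compared with the inverse of their
integral.

Our conditions use different quantities. For a symmetric function $h$ on
$X^k$ put
\begin{align}
 \sigma_j(h)&=\esssup_{x\in X^j}\|h(x,\cdot)\|_{L^2(\lambda^{k-j})},
   &&1\le j\le k,\\
 \tau_j(h)&=\|h\|_{L^2(\lambda^j)\to L^2(\lambda^{k-j})},
   &&1\le j\le k-1.
\end{align}
Thus $\sigma_k(h)=\|h\|_\infty$, and $\tau_j(h)$ is the norm of the
integral operator with kernel $h$. Let $\|h\|=\|h\|_\lambda$ be the
largest of these $2k-1$ numbers, and let
$\|h^{(n)}\|=\max_{2\le k\le n}\|h_k\|$. For a pair function $h(x-y)$ at
density $\rho$,
\begin{equation}
 \|h\|=\max\bigl\{\|h\|_\infty,\ \rho^{1/2}\|h\|_2,\
   \rho\|\widehat h\|_\infty\bigr\}.
\end{equation}
Our main result is that there are constants $0<c_n,C_n<\infty$, depending
only on $n$, such that
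\begin{gather}
 \|h^{(n)}\|\le c_n\quad\Longrightarrow\quad
     h^{(n)}\text{ is realizable},\label{main1}\\
 h^{(2n-1)}\text{ and }-h^{(2n-1)}\text{ are realizable}
   \quad\Longrightarrow\quad\|h^{(n)}\|\le C_n.\label{main2}
\end{gather}
Consequently a sequence $h_2,h_3,\ldots$ has the property that, for each
$n$, $th^{(n)}$ is realizable for all small real $t$, if and only if every
$\|h_k\|$ is finite. We know of no earlier criterion of this kind.

We then show that in two limits the conditions \eqref{elem} decide
realizability at every order. Suppose that $h_k=\rho^{1-k}a_k$, with fixed
translation invariant $a_k$ of finite norm; after a dilation this is the
Kac scaling of weak, long range correlations. If the structure factor is
bounded away from zero, the data are realizable for all large $\rho$,
whatever $a_3,\ldots,a_n$ may be. At the other extreme, fixed data of
finite norm are realizable for all small $\rho$ if the $g_k$ are bounded
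away from zero, and they remain so when multiplied by a hard core. Our
results leave open the boundary cases, in particular structure factors
with zeros. Unlike \cite{AS,KLS07,Fr}, we do not compute numerical
constants or the correlation functions beyond order $n$.

The proof of \eqref{main2} is a version of the positivity of Hankel
matrices. To prove \eqref{main1} we thin a Poisson process, keeping each
particle with a probability which is a bounded function of multiple
stochastic integrals over the other particles. To first order this
produces arbitrary Ursell functions, and a fixed point argument removes
the error. The main work is to bound that error in the norm $\|\cdot\|$,
uniformly in the volume. A bound by absolute values cannot do this,
because the $\tau_j$ depend on cancellations. We use instead the
Poincar\'e inequality and an induction on the degree of Appell
polynomials. Such polynomials and their relation to cumulants also figure
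in recent work on log-concave measures; see \cite{BK} and its references.
Norms like ours occur in moment inequalities for $U$-statistics
\cite{GLZ}, and our multiplication estimate is a Poisson form of the
$N_\tau$ estimates of Glimm and Jaffe \cite{GJ}.

Section~\ref{nec} contains the proof of \eqref{main2} and
Section~\ref{suff} that of \eqref{main1}, with the main estimate proved in
Section~\ref{estproof}. High and low densities are treated in
Sections~\ref{high} and~\ref{low}, and the superposition approximation in
Section~\ref{kirk}. An appendix supplies the facts we need about
functionals of a Poisson process.

\section{Necessary conditions for realizability}\label{nec}

We first fix notation. A tuple of points is identified with a
configuration, so that $\xi+x$ and $\xi-x$ have the obvious meaning, and
$dx$ denotes the appropriate power of the reference measure. A test
function is a bounded function vanishing outside a set of finite measure.
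For such $f$, and $x\in X^j$, let
\begin{equation}
 G(x;f)=\sum_{l\ge0}\frac1{l!}\int g_{j+l}(x,y)f^{\otimes l}(y)\,dy,
\end{equation}
and define $U(x;f)$ in the same way from the $h_k$. Here $g_0=1$, $h_0=0$,
and we write $G(f)$, $U(f)$ when $j=0$. Then \eqref{ursell} gives
\begin{equation}\label{GU}
 G(f)=e^{U(f)},\qquad
 \frac{G(x;f)}{G(f)}=\sum_\pi\prod_{B\in\pi}U(x_B;f),
\end{equation}
with $\pi$ running over the partitions of $\{1,\ldots,j\}$. All such
series are formal. Identities between them are read degree by degree and
extended to the linear span of the powers $f^{\otimes l}$, which is dense
in the symmetric part of $L^2(\lambda^l)$. We often use the fact that the
norm of a tensor product of linear or bilinear forms on Hilbert spaces is
the product of their norms.

\begin{theorem}\label{necthm}
For each $n\ge2$ there is a constant $C_n$ such that $\|h^{(n)}\|\le C_n$
whenever $h^{(2n-1)}$ and $-h^{(2n-1)}$ are both realizable.
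\end{theorem}

\begin{proof}
All bounds in this proof depend only on $n$. Since $g_k\ge0$ for both
signs, \eqref{ursell} shows inductively that every $h_k$ is bounded. Hence
all integrals against test functions below are finite.

If $j\ge1$ or $ab\ge1$, let $N(j,a,b)$ be the essential supremum over
$x\in X^j$ of the norm of $h_{j+a+b}(x,\cdot,\cdot)$ as a bilinear form on
$L^2(\lambda^a)\times L^2(\lambda^b)$. Call $j+2\max\{a,b\}$ the
\emph{level} of $(j,a,b)$. For $k\le n$, both $\sigma_j(h_k)=N(j,k-j,0)$
and $\tau_j(h_k)=N(0,j,k-j)$ have level at most $2n-1$. We bound $N$ at
all these levels by induction, beginning with $N(1,0,0)=1$.

For $x\in X^j$ define bilinear forms $Q_x^{a,b}$ by
\begin{equation}\label{Qdef}
 \frac{G(x;f+f'+ff')}{G(f)G(f')}
 =\sum_{a,b\ge0}\frac{Q_x^{a,b}(f^{\otimes a},f'^{\otimes b})}{a!\,b!}.
\end{equation}
Put $W(f;\xi)=G(f)^{-1}\prod_{y\in\xi}(1+f(y))$. The integral of
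\eqref{Qdef} against a test function $\varphi(x)\ge0$ is
\[
 E\sum_{x\in\xi^{(j)}}\varphi(x)\,W(f;\xi-x)\,W(f';\xi-x).
\]
Using a countable dense family of test functions, we conclude that for
almost every $x$, if $b\le a$ and $j+2a\le2n-1$,
\begin{equation}\label{psd}
 Q_x^{a,a}\ge0,\qquad
 \|Q_x^{a,b}\|^2\le\|Q_x^{a,a}\|\,\|Q_x^{b,b}\|,
\end{equation}
the norms being those of bilinear forms.

By \eqref{GU}, the left side of \eqref{Qdef} equals
\[
 e^{U(f+f'+ff')-U(f)-U(f')}\sum_\pi\prod_{B\in\pi}U(x_B;f+f'+ff').
\]
So $Q_x^{a,b}$ is a universal linear combination of tensor products of
factors
\[
 \int h_{|B|+r+a'+b'}(x_B,z,y,y')\,(ff')^{\otimes r}(z)\,
   f^{\otimes a'}(y)\,f'^{\otimes b'}(y')\,dz\,dy\,dy',
\]
in each of which $|B|+r\ge1$ or $a'b'\ge1$. By the Cauchy--Schwarz
inequality in $z$, such a factor has norm at most $N(|B|+r,a',b')$.

Let $b\le a$. The level of this last triple is at most $j+2a-r$. It equals
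$j+2a$ only if the factor contains all of $x$, and either all occurrences
of $f$ or all occurrences of $f'$, with $r=0$. No second factor is then
possible. The induction hypothesis therefore gives
\begin{equation}\label{lead}
 Q_x^{a,b}=h_{j+a+b}(x,\cdot,\cdot)+\text{a form of bounded norm}.
\end{equation}
For $a=b$, apply \eqref{lead} and $Q_x^{a,a}\ge0$ to both $h^{(2n-1)}$ and
$-h^{(2n-1)}$. The symmetric form $h_{j+2a}(x,\cdot,\cdot)$ is then
bounded above and below, so $N(j,a,a)$ and $\|Q_x^{a,a}\|$ are bounded.
For $b<a$, the bound on $N(j,a,b)$ now follows from \eqref{psd} and
\eqref{lead}.
\end{proof}

\begin{remark}
(a) Both signs are needed. An equal mixture of the empty process and the
Poisson process of intensity $2\lambda$ has $h_2\equiv1$, which has
infinite norm if $\lambda(X)=\infty$.

\smallskip\noindent
(b) For $n=2$ the order $2n-1=3$ cannot be lowered. Let $X=\{1,2\}$, with
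masses $\alpha$ and $L\in\N$. If $\alpha$ is small enough, Poisson
variables $N_1,N_2$ with these means can be coupled so that $N_1>0$ forces
$N_2=2L$, and also so that $N_1>0$ forces $N_2=0$. This realizes
$h_2(1,2)=\pm1$, $h_2(1,1)=h_2(2,2)=0$, although $\sigma_1(h_2)\ge\sqrt L$.
\end{remark}

\section{Sufficient conditions for realizability}\label{suff}

From now on we also consider processes with $h_1\ne1$, and use the
following elementary facts.
\begin{itemize}
\item Ursell functions add under independent superposition.
\item Ursell functions $h_k$ relative to $t\lambda$ are $t^kh_k$ relative
to $\lambda$.
\item Keeping each particle independently with probability $t$ turns a
process with Ursell functions $h_k$ relative to $\lambda$ into one with
the same $h_k$ relative to $t\lambda$.
\item Replacing $\lambda$ by $t\lambda$ multiplies $\sigma_j(h_k)$ by
$t^{(k-j)/2}$ and $\tau_j(h_k)$ by $t^{k/2}$. Restricting $\lambda$ to a
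subset increases none of these numbers.
\end{itemize}
We call a process \emph{$M$-bounded} if $g_m\le M^m$ for all $m\ge1$. An
independent superposition of an $M$-bounded and an $M'$-bounded process is
$(M+M')$-bounded.

\begin{lemma}\label{compact}
The sequences $(g_m)_{m\ge1}$ of $M$-bounded processes form a convex set
which is compact and metrizable in the product of the weak$^*$ topologies
of the spaces $L^\infty(\lambda^m)$. Each $h_k$ is a continuous function
on this set.
\end{lemma}

\begin{proof}
Symmetric functions with $0\le g_m\le M^m$ belong to a process exactly
when the Janossy densities
\[
 \sum_{l\ge0}\frac{(-1)^l}{l!}\int_{\Lambda^l}g_{m+l}(x,y)\,dy,
 \qquad x\in\Lambda^m,\quad m\ge0,
\]
are nonnegative for all $\Lambda$ of finite measure; see \cite{Le} or
\cite[Section~3]{KLS07}. These conditions are linear and weak$^*$ closed.
The spaces $L^1(\lambda^m)$ are separable, and tensor products are jointly
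weak$^*$ continuous on bounded sets.
\end{proof}

It therefore suffices to construct processes on sets of finite measure,
with $M$ independent of the set, and to pass to a limit. All our
realizations will be $M$-bounded for some $M$. If the data are translation
invariant, the Markov--Kakutani theorem then provides a translation
invariant realization, as in \cite{LM}.

The main result of this section is a slightly strengthened form of
\eqref{main1}.

\begin{theorem}\label{suffthm}
For each $n$ there are $c_n>0$ and $L_n\in\N$ with the following property.
If $u_k$ is a symmetric function on $X^k$ with $\|u_k\|\le c_n$, for
$1\le k\le n$, then there is a $2$-bounded point process whose first $n$
Ursell functions are $1+u_1,u_2,\ldots,u_n$. Given countably many disjoint
sets, called cells, each of measure at most $1$, the process may be chosen
to have at most $L_n$ particles in each cell.
\end{theorem}

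We now describe the construction. Let $\eta$ be a Poisson process with
finite intensity measure $\mu$. A \emph{weight} is a measurable function
$\Phi(x;\eta)$ of a point and a finite configuration. For $x\in X^m$ put
\begin{equation}\label{gPhi}
 \Phi_x(\eta)=\prod_{i=1}^m\Phi(x_i;\eta+x-x_i),\qquad
 g_m[\Phi](x)=E\,\Phi_x(\eta),
\end{equation}
and define $h_m[\Phi]$ by \eqref{ursell}. Suppose that $0\le\Phi\le M$,
and keep each particle $x$ of $\eta$ with probability $\Phi(x;\eta-x)/M$,
independently given $\eta$. By the Mecke formula \eqref{mecke}, the
resulting process has correlation functions $g_m[\Phi]$ relative to
$\mu/M$. We also use \eqref{gPhi} for weights which are unbounded or
change sign.

Our weights are built from the multiple integrals $I_q$ with respect to
$\eta-\mu$, defined in \eqref{Iq}. Their kernels are always chosen so that
the essential suprema defining the $\sigma_j$ are true suprema. This is
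achieved by setting a kernel equal to zero whenever some subtuple of its
argument lies in an exceptional null set.

In the next definition we consider a family of weights, each on its own
finite measure space $(X,\mu)$. \emph{Bounded} means bounded uniformly
over the family, and norms are relative to $\mu$.

\begin{definition}\label{adm}
A family of weights is \emph{admissible} if each member is a sum of
boundedly many terms $\epsilon\,\psi(F^1,\ldots,F^l)$, with
$0<\epsilon\le1$ and $l$ bounded, such that:

\smallskip\noindent
(i) each $F^i(x;\eta)$ is a sum of boundedly many integrals
$I_{k-1}(v(x,\cdot))$, where $k\ge1$ is bounded, $v$ is symmetric on
$X^k$, and all $\sigma_j(v)$ and $\epsilon\tau_j(v)$ are bounded;

\smallskip\noindent
(ii) $\psi$ is smooth, and for each multi-index $\beta$ there is a
constant $C_\beta$, the same for the whole family, with
$|\partial^\beta\psi(s)|\le C_\beta(1+|s|)^{C_\beta}$.
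\end{definition}

\begin{theorem}\label{est}
For an admissible family of weights, $\|h_k[\Phi]\|_\mu$ is bounded for
every $k\ge1$.
\end{theorem}

We prove this in Section~\ref{estproof}, and first derive
Theorem~\ref{suffthm}. Note that $h_k[\Phi]$ is a polynomial of degree $k$
in $\Phi$. By Lagrange interpolation, a polynomial of bounded degree with
values in a normed space which is bounded on a fixed cube has bounded
coefficients. Theorem~\ref{est} thus also controls perturbation
expansions.

\begin{proof}[Proof of Theorem~\ref{suffthm}]
By Lemma~\ref{compact} we may assume $0<\lambda(X)<\infty$. The bound on
the occupation of a cell $\Lambda$ survives limits, since it says that
$g_{L_n+1}=0$ on $\Lambda^{L_n+1}$. Take $\mu=2\lambda$; norms relative to
$\lambda$ and $\mu$ differ by bounded factors.

Let $e(x,y)$ be $1$ if $x$ and $y$ lie in a common cell and $0$ otherwise,
so that $\|e\|_\lambda\le1$. Fix a smooth $\theta:\R\to[0,1]$ equal to $1$
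on $[-1,1]$ and to $0$ outside $[-2,2]$. For $v=(v_1,\ldots,v_n)$ define
\begin{equation}\label{Fv}
 F_v(x;\eta)=\sum_{k=1}^n\frac1{k!}I_{k-1}(v_k(x,\cdot)),\qquad
 Y(x;\eta)=I_1(e(x,\cdot)).
\end{equation}
It follows from \eqref{shift} that
\begin{equation}\label{meanF}
 E\,F_v(x_i;\eta+x-x_i)=\sum_{A\ni i}\frac{v_{|A|}(x_A)}{|A|}.
\end{equation}
For $\|v\|:=\max_k\|v_k\|_\lambda\le1$ and $0<t\le1$ consider the weight
\[
 \Phi_v=(1+\sin tF_v)\,\theta(tY)\in[0,2].
\]
We can write $\Phi_v=1+tF_v+t^2\psi_t(F_v,Y)$, where
$\psi_t(s)=t^{-2}R(ts)$ and $R(s)=(1+\sin s_1)\theta(s_2)-1-s_1$. The
function $R$ and its gradient vanish at $0$, and its higher derivatives
are bounded. Hence $\psi_t$ satisfies Definition~\ref{adm}(ii) uniformly
in $t$.

The weights $1+aF_v+b\psi_t(F_v,Y)$, $|a|,|b|\le1$, taken over all spaces,
cells, $v$ and $t$, are therefore an admissible family. By
Theorem~\ref{est}, their $k$th Ursell function is a polynomial in $(a,b)$
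with coefficients of bounded norm. Its constant term is $\delta_{k1}$. By
\eqref{meanF},
\[
 g_m[1+aF_v](x)=1+a\sum_{A\ne\emptyset}v_{|A|}(x_A)+O(a^2),\qquad m\le n,
\]
so that by \eqref{ursell} the coefficient of $a$ is $v_k$. Setting
$(a,b)=(t,t^2)$ gives
\begin{equation}\label{second}
 h_k[\Phi_v]=\delta_{k1}+tv_k+t^2\mathcal E_k(v),\qquad
 \|\mathcal E_k(v)\|_\lambda\le C,\qquad k\le n,
\end{equation}
where $C\ge1$ depends only on $n$. Fix $t=1/(2C)$ and $c_n=t/2$. A
particle is kept only if $Y\le2/t$, so the thinned process has at most
$3+2/t$ particles in each cell.

Take a finite partition of $X$ into sets of positive measure, and let
$\Pi$ denote averaging over products of these sets. This operation
increases neither $\sigma_j$ nor $\tau_j$. Thus
\[
 v\longmapsto\Pi\bigl(u/t-t\mathcal E(v)\bigr)
\]
maps the unit ball of the finite dimensional range of $\Pi$ into itself.
It is continuous by dominated convergence, so by Brouwer's theorem it has
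a fixed point $v$. For this $v$, \eqref{second} becomes
\[
 h_k[\Phi_v]-\delta_{k1}-u_k=(\Pi-1)\bigl(u_k-t^2\mathcal E_k(v)\bigr).
\]
Choose a sequence of partitions for which $\Pi f\to f$ for all
$f\in L^1(\lambda^k)$. The right side then tends to zero weak$^*$, and a
limit point of the thinned processes has the required properties.
\end{proof}

Theorems~\ref{necthm} and~\ref{suffthm} combine as follows.

\begin{corollary}\label{iff}
(a) Extend $h^{(n)}\ne0$ by zeros to order $2n-1$, and let $t^*$ be the
supremum of those $t\ge0$ for which both $\pm th^{(2n-1)}$ are realizable.
Then
\[
 c_{2n-1}/\|h^{(n)}\|\le t^*\le C_n/\|h^{(n)}\|.
\]
(b) Let $h_2,h_3,\ldots$ be given. Then all $\|h_k\|$ are finite if and
only if, for each $n$, $th^{(n)}$ is realizable for all real $t$ in some
neighborhood of $0$.
\end{corollary}

\begin{remark}
(a) If $X$ has $d$ points, the problem is the truncated moment problem on
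$\N_0^d$, and the $h_k$ are factorial cumulants divided by products of
means. For fixed $n$ the norm is found from row norms and largest singular
values of matrices of size polynomial in $d$. The constants depend neither
on $d$ nor on the means.

\smallskip\noindent
(b) Theorem~\ref{suffthm} also gives information far from the Poisson
process. If $h^{(n)}$ is realizable and $0<\alpha<1$, then so is every
$\tilde h^{(n)}$ with
$\|\tilde h_k-(1-\alpha)^kh_k\|\le c_n\alpha^k$ for $2\le k\le n$. One
thins the given process and adds a process of intensity $\alpha\lambda$
supplied by the theorem. Hence, in the Banach space of data of finite
norm, the realizable set has an interior which is dense in it. These
interior points are the analogue of the I-realizable moment vectors of
\cite{IKLS}.
\end{remark}

\subsection{Proof of Theorem~\ref{est}}\label{estproof}

Constants in this subsection are uniform over the family and over the
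values of all variables held fixed. They may depend on the number of
variables and of difference operators involved.

A \emph{functional} is a measurable function $V(x;\eta)$ of a possibly
empty tuple $x$ and a configuration, whose absolute value is at most some
polynomial in $\eta(X)$. This growth condition only ensures integrability
and need not be uniform over the family. Let
$D_yV(\eta)=V(\eta+y)-V(\eta)$, and $D_w=D_{w_1}\cdots D_{w_j}$ for
$w\in X^j$. Define
\begin{equation}\label{sob}
 \tn V_s^2=\sum_{j=0}^sE\int\!\!\int_{X^j}|D_wV(x;\eta)|^2\,dw\,dx,
\end{equation}
where variables declared fixed are not integrated. A linear map $T$ of
functionals is \emph{tame} if for every $s$ there are $s'$ and $C$ with
$\tn{TV}_s\le C\tn V_{s'}$. Compositions of tame maps are tame. A map
remains tame if $V$ has further variables which are integrated on both
sides.

Call a deterministic function of several variables \emph{linked} if,
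whenever one or more of its variables are fixed, its $L^2$ norm in the
others is bounded. If none remain, this norm means the absolute value. The
product of two linked functions with a common variable is linked. Indeed,
if the first factor contains a fixed variable, one begins by integrating
out the variables which occur only in the second.

A \emph{polynomial cluster} in a nonempty tuple of variables $z$ is a sum
of boundedly many terms $I_q(a(z,\cdot))$, with $q$ bounded and $a$
linked. If $P$ is one, then $D_yP$ is a polynomial cluster in $(z,y)$. The
product of two polynomial clusters with a common variable is a polynomial
cluster in the union of their variables. To see this, use the product
formula \eqref{prod} and bound the integral over $t_3$ there by the
Cauchy--Schwarz inequality. The result is a product of two linked
functions with a common variable.

Finally, a functional $K(z;\eta)$ is a \emph{cluster} in $z$ if, for every
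$j\ge0$, $|D_wK|$, $w\in X^j$, is at most a sum of boundedly many absolute
values of polynomial clusters in $(z,w)$. The constant $1$ is a cluster in
a single variable.

\begin{lemma}\label{cluster}
(a) If $K$ is a cluster in $z$, then $D_yK$ is a cluster in $(z,y)$. The
product of two clusters with a common variable is a cluster in the union
of their variables.

\smallskip\noindent
(b) Let $K$ be a cluster in $z$, let $P_1,\ldots,P_l$ be polynomial
clusters in subtuples of $z$, and let $\psi$ satisfy
Definition~\ref{adm}(ii). Then $K\psi(P_1,\ldots,P_l)$ is a cluster in
$z$.

\smallskip\noindent
(c) Let $K$ be a cluster in $(z,y,x)$, where $z$ is nonempty and $y,x$ may
be empty. With $z$ fixed, the map $V\mapsto\int K(z,y,x)V(x)\,dx$ is tame.
Hence it is also tame if $V$ depends on $z$ and some or all of the
variables $z$ are integrated on both sides.
\end{lemma}

\begin{proof}
Part (a) follows from the corresponding facts for polynomial clusters and
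the product rule
\begin{equation}\label{leib}
 D_w(KV)=\sum_{B\cup B'=\{1,\ldots,j\}}(D_{w_B}K)(D_{w_{B'}}V),
\end{equation}
in which $B$ and $B'$ may overlap.

For (b), put $P=(P_1,\ldots,P_l)$ and
$P(t)=\sum_B\bigl(\prod_{i\in B}t_i\bigr)D_{w_B}P$ for $t\in[0,1]^j$. At
the vertex $t=1_A$ this equals $P(\eta+w_A)$, so
\[
 D_w\psi(P)=\int_{[0,1]^j}\partial_{t_1}\cdots\partial_{t_j}
   \psi(P(t))\,dt.
\]
Thus $|D_w\psi(P)|$ is at most a bounded combination of monomials in the
$|D_{w_B}P_i|$, in each of which the sets $B$ cover $\{1,\ldots,j\}$.
Every factor shares a variable with $K$, and (b) follows from
\eqref{leib}.

For (c), use \eqref{leib} and bound $|D_{w_B}K|$ by polynomial clusters
$P$. By the Cauchy--Schwarz inequality in $x$, it suffices to estimate
\[
 \int E\Bigl[\|P\|^2_{L^2(y,x,w_{B\setminus B'})}\,
      \|D_{w_{B'}}V\|^2_{L^2(x)}\Bigr]dw_{B'}.
\]
Fix $z$ and $w_{B'}$. The expectation is the square of the norm
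$\tn{\cdot}_0$ of the product of $P$ and $D_{w_{B'}}V$, taken in separate
copies of the variables $x$. Because $z$ is nonempty, the kernels of $P$
have bounded $L^2$ norms in any set of their remaining variables. An
operator norm is at most the $L^2$ norm of the kernel, so
Lemma~\ref{calc}(c) bounds the expectation by
$C\tn{D_{w_{B'}}V}_{s'}^2$ for some $s'$. Integration over $w_{B'}$
completes the proof.
\end{proof}

For a configuration $\omega$ with a bounded number of particles, write
$\Phi^\omega(x)=\Phi(x;\eta+\omega)$. The particles of $\omega$ are fixed
variables.

\begin{lemma}\label{weight}
If $\Phi$ belongs to an admissible family, then $\Phi^\omega$ is a cluster
in $x$, and the map $V\mapsto\int D_y\Phi^\omega(x)V(x)\,dx$, with $y$
integrated, is tame.
\end{lemma}

\begin{proof}
By \eqref{shift}, the shift by $\omega$ adds to each $F^i$ integrals whose
kernels are obtained by fixing some arguments of $v$. All the $\sigma_j$
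and $\tau_j$ of these new kernels are bounded by the $\sigma_j(v)$. So we
may assume that $\omega$ is empty and $\Phi=\epsilon\psi(F)$. The first
assertion is then Lemma~\ref{cluster}(b). For the second, Taylor's formula
gives
\[
 D_y\Phi=\sum_i(\epsilon D_yF^i)\,\partial_i\psi(F)
  +\epsilon\sum_{i,j}(D_yF^i)(D_yF^j)\,\psi_{ij}(F,D_yF),
\]
where $\psi_{ij}(s,s')=\int_0^1(1-t)\partial_i\partial_j\psi(s+ts')\,dt$.

In the first sum, multiplication by $\partial_i\psi(F(x))$ is tame by
Lemma~\ref{cluster}(c). Integration against $\epsilon D_yF^i(x)$ is tame
by Lemma~\ref{calc}(c). Its hypothesis follows from the bounds on
$\epsilon\tau_j(v)$ if the group $t_2$ is empty, and from those on
$\sigma_j(v)$ otherwise.

A term of the second sum is a product $KK'$ of two clusters in $(x,y)$.
Apply Lemma~\ref{cluster}(c) twice: first multiply $V(x)$ by $K(x,y)$,
taking $z=x$, and then integrate over $x$ against $K'(x,y)$, taking $z=y$.
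\end{proof}

Let $G$ and $U$ be the series formed from $g_m[\Phi]$ and $h_m[\Phi]$. We
introduce the Appell polynomials $W_m^\omega$ by
\begin{equation}\label{Wdef}
 W^\omega(f)=\frac1{G(f)}\prod_{x\in\eta}
   \bigl(1+f(x)\Phi(x;\eta+\omega-x)\bigr)
 =\sum_{m\ge0}\frac{W_m^\omega(f^{\otimes m})}{m!}.
\end{equation}
Each $W_m^\omega$ is a random finite symmetric signed measure on $X^m$.
Such a measure is determined by its values on tensor powers, so identities
derived from \eqref{Wdef} hold for all bounded symmetric arguments. By the
Mecke formula,
\begin{equation}\label{EW}
 E\,W^\emptyset(f)=1,\qquad \frac{G(x;f)}{G(f)}=E\bigl[\Phi_xW^x(f)\bigr].
\end{equation}

\begin{lemma}\label{appell}
For all $m$ and $s$, and all bounded symmetric $f$ on $X^m$,
$\tn{W_m^\omega(f)}_s\le C\|f\|_2$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $s$ and all sizes of $\omega$ together.
The case $m=0$ is trivial. For $1\le r\le m$ and $x\in X^r$ put
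\[
 V_r(x)=W^{\omega+x}_{m-r}(f(x,\cdot)),\qquad
 T(y)=W_m^{\omega+y}(f)-W_m^\omega(f).
\]
The induction hypothesis gives $\tn{V_r}_s\le C\|f\|_2$. We claim that
\begin{equation}\label{Tbound}
 \tn{T}_s\le C\|f\|_2,\quad\text{both with $y$ fixed and with $y$
 integrated.}
\end{equation}
This suffices. Indeed, $EW_m^\emptyset(f)=0$ by \eqref{EW}, so adding the
particles of $\omega$ one at a time gives
$|EW_m^\omega(f)|\le C\|f\|_2$. Moreover, \eqref{Wdef} shows that
\[
 D_yW_m^\omega(f)=T(y)+m\,\Phi^\omega(y)V_1(y),
\]
and multiplication by $\Phi^\omega(y)$ is tame. The Poincar\'e inequality,
Lemma~\ref{calc}(a), then yields the assertion.

To prove \eqref{Tbound}, insert $\Phi^{\omega+y}=\Phi^\omega+D_y\Phi^\omega$
in \eqref{Wdef} and expand the product. This gives
\[
 T(y)=\sum_{r=1}^m\binom mr\sum_{x\in\eta^{(r)}}(A_rV_r)(y,x;\eta-x),
\]
where
\[
 A_r(y,x;\eta)=\prod_{i=1}^rD_y\Phi^\omega(x_i;\eta+x-x_i).
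\]
Since adding $x_j$ is the operation $1+D_{x_j}$, $A_r$ is a sum of
products $K_1\cdots K_r$ with
\[
 K_i=D_{x_{B_i}}D_y\Phi^\omega(x_i),\qquad
 B_i\subset\{1,\ldots,r\}\setminus\{i\}.
\]
Each $K_i$ is a cluster in $(y,x_i,x_{B_i})$. All contain $y$, so any
product of them is a cluster. By Lemma~\ref{calc}(b), it remains to show
that for each $J\subset\{1,\ldots,r\}$ the map
\[
 V\longmapsto\int K_1\cdots K_r\,V(x)\,dx_J
\]
is tame. If $y$ is fixed this is Lemma~\ref{cluster}(c) with
$z=(y,x_{J^c})$. If $y$ is integrated and $J^c\ne\emptyset$, it is the
same lemma with $z=x_{J^c}$. Suppose then that $y$ is integrated and
$J=\{1,\ldots,r\}$.

\smallskip\noindent
\textbf{Case 1: all $B_i$ are empty.} Integration over $x_1$ against $K_1$
is tame by Lemma~\ref{weight}. The other factors do not involve $x_1$. If
$r\ge2$, integration over $x_2,\ldots,x_r$ against $K_2\cdots K_r$ is tame
by Lemma~\ref{cluster}(c) with $z=y$.

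\smallskip\noindent
\textbf{Case 2: some $B_i$ is nonempty.} Relabel so that $1\in B_2$.
Multiplication by $K_1$ is tame by Lemma~\ref{cluster}(c) with
$z=(x_1,x_{B_1})$. Now $K_2\cdots K_r$ is a cluster in all the variables
$(y,x_1,\ldots,x_r)$, so integration over $x$ against it is tame by the
same lemma with $z=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est}]
For fixed $x\in X^j$, multiplication by
$\Phi_x=\prod_i\Phi^{x-x_i}(x_i)$ is tame by Lemmas~\ref{weight}
and~\ref{cluster}(c). Lemma~\ref{appell} therefore gives
\begin{equation}\label{L2}
 E\,|\Phi_xW_l^x(f)|^2\le C\|f\|_2^2 .
\end{equation}
Inverting the second relation of \eqref{GU} and using \eqref{EW}, we have
for $j\ge1$
\[
 U(x;f)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!
   \prod_{B\in\pi}E\bigl[\Phi_{x_B}W^{x_B}(f)\bigr].
\]
By \eqref{L2}, the term of degree $l$ is a bounded combination of tensor
products of bounded linear forms. Hence $\sigma_j(h_{j+l}[\Phi])$ is
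bounded.

For the operator norms, insert
\[
 1+(f+f')\Phi=(1+f\Phi)(1+f'\Phi)-ff'\Phi^2
\]
in the product over $\eta$ whose expectation is $G(f+f')$. Expanding in
the last term and using the Mecke formula gives
\[
 \frac{G(f+f')}{G(f)G(f')}=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{X^r}
   (ff')^{\otimes r}(x)\,E\bigl[\Phi_x^2\,W^x(f)W^x(f')\bigr]\,dx .
\]
By \eqref{L2} and the Cauchy--Schwarz inequality, each term of bidegree
$(a,b)$ is a bounded bilinear form on $L^2(\mu^a)\times L^2(\mu^b)$. The
same holds for the logarithm of this series, whose terms are combinations
of tensor products of these forms. But the logarithm is
$U(f+f')-U(f)-U(f')$, and for $a,b\ge1$ its term of bidegree $(a,b)$ has
kernel $h_{a+b}[\Phi]/(a!\,b!)$. Hence $\tau_a(h_{a+b}[\Phi])$ is bounded.
\end{proof}

\section{Realizability at high density}\label{high}

Theorem~\ref{suffthm} requires $S$ to be close to $1$. We now show that if
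the other norms are small, then $S$ may be any bounded, strictly positive
operator.

\begin{theorem}\label{highthm}
For each $n\ge2$ and $K\ge1$ there is an $\epsilon>0$ such that $h^{(n)}$
is realizable whenever
\[
 K^{-1}\le S\le K,\qquad \sigma_1(h_2),\,\sigma_2(h_2)\le\epsilon,\qquad
 \|h_k\|\le\epsilon\quad(3\le k\le n).
\]
\end{theorem}

\begin{proof}
We use most of the intensity to approximate the data, and the rest to
correct the error. The hypotheses pass to subsets of $X$, so we may assume
$\lambda(X)<\infty$. Constants depend only on $n$ and $K$.

Define $p\in(0,1)$ by $p^2=1-1/(2K)$, and let $A=(1+H/p^2)^{1/2}-1$. Then
\[
 p^2(2A+A^2)=H,\qquad A=\frac{H}{2p^2}+H\varphi(H)H,
\]
where $\varphi$ is bounded on $[K^{-1}-1,K-1]$. So $A$ has the symmetric
kernel
\[
 a(x,y)=\frac{h_2(x,y)}{2p^2}
   +\bigl\langle h_2(x,\cdot),\varphi(H)h_2(y,\cdot)\bigr\rangle,
\]
which satisfies $\sigma_1(a),\sigma_2(a)\le C\epsilon$ and
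$\tau_1(a)\le C$.

Put $r=\epsilon^{1/2}$, $N=\lceil1/r\rceil$, $\mu=\lambda/N$ and
$b=1/p-1$. For a Poisson process of intensity $\mu$ define
\[
 F(x)=I_1(Na(x,\cdot)),\qquad \Phi=1+b\sin(F/b)\in[0,1/p].
\]
Relative to $\mu$, the kernel $v=Na/r$ has bounded $\sigma_1(v)$,
$\sigma_2(v)$ and $r\tau_1(v)$. Moreover $\Phi=1+F+r\Psi$, where
\[
 F=r\cdot(F/r),\qquad\Psi=r\,\psi(F/r),\qquad
 \psi(s)=r^{-2}\bigl(b\sin(rs/b)-rs\bigr),
\]
and $\psi$ satisfies Definition~\ref{adm}(ii) uniformly in $r\le1$. Hence
the weights $1+F+t\Psi$, $|t|\le1$, are admissible, and Theorem~\ref{est}
gives
\begin{equation}\label{lin}
 \|h_k[\Phi]\|_\mu\le C,\qquad\|h_k[\Phi]-h_k[1+F]\|_\mu\le Cr.
\end{equation}
Directly from \eqref{gPhi}, $h_1[1+F]=1$ and
\[
 h_2[1+F](x,y)=2Na(x,y)+N^2a(x,y)^2+N\int a(x,z)a(z,y)\,d\lambda(z).
\]

Superpose $N$ independent copies of the process obtained by thinning with
probability $p\Phi$. Its Ursell functions relative to $\lambda$ are
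$\tilde h_k=p^kN^{1-k}h_k[\Phi]$. For functions of $k$ variables,
$\|\cdot\|_\lambda\le N^{k/2}\|\cdot\|_\mu$. Also the pointwise square
$a^2$ has $\|a^2\|_\lambda\le C\epsilon^2$, by Schur's test. So
\eqref{lin} yields
\[
 \|\tilde h_1-p\|_\infty\le Cr,\qquad
 \|\tilde h_2-h_2\|_\lambda\le Cr,\qquad
 \|\tilde h_k\|_\lambda\le Cr^{1/2}\quad(3\le k\le n).
\]

Let $\alpha=(1-p)/2$. For small $\epsilon$ we have
$\tilde h_1\le1-\alpha$, and Theorem~\ref{suffthm} provides a process
whose Ursell functions relative to $\alpha\lambda$ are $1$ and
$\alpha^{-k}(h_k-\tilde h_k)$, $2\le k\le n$. Add this process and a
Poisson process of intensity $(1-\alpha-\tilde h_1)\lambda$, both
independent of the rest. The result is a $4$-bounded realization of
$h^{(n)}$.
\end{proof}

\begin{corollary}\label{kac}
Let $a_2,\ldots,a_n$ be symmetric translation invariant functions on
$(\R^d)^2,\ldots,(\R^d)^n$, of finite norm relative to Lebesgue measure.
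Put $h_k=\rho^{1-k}a_k$ and $s_0=\essinf(1+\widehat a_2)$. If $s_0>0$,
then for all sufficiently large $\rho$ the data $h^{(n)}$ are realizable
at density $\rho$ by a translation invariant process. If $s_0<0$, they are
realizable for no $\rho$.
\end{corollary}

\begin{proof}
For every $\rho$, $S$ is multiplication by $1+\widehat a_2$ in Fourier
space. Relative to $\rho\,dx$, $\rho\ge1$, we have
$\sigma_j(h_2)\le C\rho^{-1/2}$ and $\|h_k\|\le C\rho^{1-k/2}$. Apply
Theorem~\ref{highthm} and \eqref{elem}.
\end{proof}

\section{Realizability at low density}\label{low}

We next remove the requirement that the $g_k$ be uniformly close to $1$.
In this section $X$ is $\R^d$ or $\Z^d$, $\lambda$ is Lebesgue or counting
measure, and the cells are unit cubes or sites.

\begin{theorem}\label{lowthm}
Suppose that $\|h^{(n)}\|_\lambda<\infty$ and $\essinf g_k>0$ for
$k\le n$. Let $\chi:X^2\to[0,1]$ be symmetric, measurable, and equal to
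$1$ when $|x-y|$ exceeds some fixed distance. Then for all sufficiently
small $\rho$ the functions
\begin{equation}\label{core}
 g_k(x)\prod_{i<j}\chi(x_i,x_j),\qquad 1\le k\le n,
\end{equation}
are the correlation functions, relative to $\rho\lambda$, of a point
process.
\end{theorem}

The factor $\chi$ allows hard cores, and on $\Z^d$ the exclusion of
multiple occupation. We work in a finite union of cells, with constants
independent of this region. We first approximate the data in the supremum
norm.

\begin{lemma}\label{approx}
Let $h^{(n)}$ be as in Theorem~\ref{lowthm} and let $\gamma>0$. There are
$\nu>0$, $M$ and $C$, and an $M$-bounded process relative to $\nu\lambda$,
with at most $2n+2$ particles per cell, whose Ursell functions
$\tilde h_k$ relative to $\nu\lambda$ satisfy
\[
 \|\tilde h_k-h_k\|_\infty\le\gamma,\qquad\|\tilde h_k\|_\lambda\le C,
 \qquad1\le k\le n.
\]
\end{lemma}

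\begin{proof}
The functions $w_k(x)=\sum_A(-1)^{k-|A|}\log g_{|A|}(x_A)$, with $A$
running over subsets of $\{1,\ldots,k\}$, are bounded. We have $w_1=0$ and
$\log g_k(x)=\sum_{A\ne\emptyset}w_{|A|}(x_A)$. For $\kappa>0$ put
$v_k=w_k1_{\{|w_k|\ge\kappa\}}$. We claim that $\|v_k\|_\lambda<\infty$.

Let $k\ge2$. Call a family $\mathcal B$ of subsets of $\{1,\ldots,k\}$,
each of size at least $2$, connected if for every splitting of
$\{1,\ldots,k\}$ into two nonempty parts some member of $\mathcal B$ meets
both. Let
\[
 \Gamma(x)=\sum_{\mathcal B\text{ connected}}\ \prod_{B\in\mathcal B}
   h_{|B|}(x_B)^2 .
\]
If $\Gamma(x)=0$, there is a splitting such that $h_{|B|}(x_B)=0$ for all
$B$ meeting both parts. Every $g_{|A|}(x_A)$ then factorizes over the two
parts, so $w_k(x)=0$. Both $w_k$ and $\Gamma$ are continuous functions of
the numbers $h_{|B|}(x_B)$, which lie in a compact set on which all
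$g_{|A|}$ are positive. Hence $|v_k|\le C_\kappa\Gamma$.

A product $\prod_{B\in\mathcal B}h_{|B|}(x_B)$ over a connected family is
linked. So the integral of $|v_k|$ over any proper subset of its variables
is bounded uniformly in the other variables. This bounds the
$\sigma_j(v_k)$ and, by Schur's test, the $\tau_j(v_k)$, which proves the
claim.

Choose a smooth $\psi\ge0$ of compact support, with $\psi(s)=e^s$ on an
interval containing all values of the right side of \eqref{meanF} for
tuples of length at most $n$. Let $M=\max\psi$ and $\mu=M\nu\lambda$,
where $M\nu\le1$. In the notation of \eqref{Fv}, thin with the weight
\[
 \Phi=\psi(F_v)\,\theta(Y/n).
\]
At most $2n+2$ particles remain in each cell. For $x\in X^k$, $k\le n$,
the variances of $F_v(x_i;\eta+x-x_i)$ and $Y(x_i;\eta+x-x_i)$ are
$O(\nu)$, uniformly in $x$, by \eqref{shift}. The mean of the latter lies
in $[0,n-1]$. Since $\psi$ and $\theta$ are bounded and Lipschitz,
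\eqref{meanF} gives
\[
 g_k[\Phi](x)=\exp\Bigl(\sum_{A\ne\emptyset}v_{|A|}(x_A)\Bigr)
   +O(\nu^{1/2}).
\]
Taking first $\kappa$ and then $\nu$ small gives the first estimate for
$\tilde h_k=h_k[\Phi]$. With $\kappa$ and $\nu$ fixed, the second follows
from Theorem~\ref{est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowthm}]
Choose $\alpha\in(0,1)$ so small that the data $h_1^*=1$,
$h_k^*=(1-\alpha)^{-k}h_k$, $2\le k\le n$, still have correlation
functions bounded away from zero. Apply Lemma~\ref{approx} to these data
with $\gamma=c_n\alpha^n/2$. For $\rho_0\le\min\{\nu,1\}$, thin the
resulting process so that it has Ursell functions $\tilde h_k$ relative to
$(1-\alpha)\rho_0\lambda$. The functions
\[
 u_k=\alpha^{-k}(1-\alpha)^k(h_k^*-\tilde h_k),\qquad1\le k\le n,
\]
satisfy
$\|u_k\|_{\alpha\rho_0\lambda}\le\alpha^{-n}(\gamma+C\rho_0^{1/2})\le c_n$
if $\rho_0$ is small. Add the independent process which
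Theorem~\ref{suffthm} provides for the measure $\alpha\rho_0\lambda$. This
realizes $h^{(n)}$ at intensity $\rho_0\lambda$, with a bounded number of
particles per cell.

It remains to insert $\chi$. Given the configuration, join each pair of
particles $x,y$ independently with probability $1-\chi(x,y)$. The degrees
in this graph are at most a constant $\Delta\ge1$. Following Shearer
\cite{Sh}, put $t=1/(e(\Delta+1))$ and, for a set $V$ of vertices, let
$\Xi(V)=\sum_A(-t)^{|A|}$, the sum being over independent subsets of $V$.
If $\bar A$ denotes $A$ together with its neighbors, then for $x\in V$
\[
 \Xi(V)=\Xi(V\setminus\{x\})-t\,\Xi\bigl(V\setminus\overline{\{x\}}\bigr).
\]
Since $(1+1/\Delta)^\Delta\le e$, induction on $|V|$ gives
$\Xi(V)\ge\frac\Delta{\Delta+1}\Xi(V\setminus\{x\})>0$.

Now let $V$ be the set of all particles. By inclusion--exclusion, the
numbers $t^{|A|}\Xi(V\setminus\bar A)$ are the probabilities of a random
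independent set which contains any given independent set $A$ with
probability $t^{|A|}$. Keep only the particles in this random set. Any $k$
given particles survive with probability $t^k\prod_{i<j}\chi(x_i,x_j)$.
This realizes \eqref{core} at density $t\rho_0$. Smaller densities follow
by thinning, and infinite volume by Lemma~\ref{compact}.
\end{proof}

\section{The superposition approximation}\label{kirk}

One question mentioned in \cite{IKLS} is whether closure relations among
correlation functions are compatible with realizability. We consider
Kirkwood's relation
\begin{equation}\label{super}
 g_k(x)=\prod_{i<j}\bigl(1+h_2(x_i,x_j)\bigr),\qquad k\le n.
\end{equation}
Here $h_k$ is the sum, over connected graphs on $\{1,\ldots,k\}$, of the
product of $h_2(x_i,x_j)$ over the edges.

\begin{lemma}\label{graph}
If $\sigma_1(h_2),\sigma_2(h_2)\le\epsilon\le1$ and $\tau_1(h_2)\le K$,
then the Ursell functions of \eqref{super} satisfy
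$\|h_k\|\le2^{k^2}(K+\epsilon)\epsilon^{k-2}$.
\end{lemma}

\begin{proof}
Consider one graph and a spanning tree of it. To bound $\sigma_j$, discard
the other edges, root the tree at a fixed variable, and remove leaves one
at a time. This gives $\epsilon^{k-1}$.

To bound $\tau_j$, split the vertices into nonempty sets $A$ and $B$, and
test against unit vectors $f(x_A)$ and $f'(x_B)$. Suppose first that an
edge outside the tree joins $A$ to $B$. Keep the tree and this edge, and
bound the other edges by $1$. The resulting graph has one cycle, which
meets both $A$ and $B$. Orient it so that each vertex $i$ has exactly one
outgoing edge $i\to i'$. By the Cauchy--Schwarz inequality the integral is
at most
\[
 \Bigl(\int f^2\prod_{i\in B}h_2(x_i,x_{i'})^2\Bigr)^{1/2}
 \Bigl(\int f'^2\prod_{i\in A}h_2(x_i,x_{i'})^2\Bigr)^{1/2}
 \le\epsilon^k,
\]
since neither product contains the whole cycle.

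Otherwise the edges outside the tree can be absorbed into $f$ and $f'$.
Choose a tree edge joining $A$ to $B$, and remove leaves until only this
edge remains. Each leaf $y$, with neighbor $x$, contributes a factor
$\epsilon$. Indeed, say that $x$ belongs to the $A$ side. If $y$ does too,
replace $f$ by $\int h_2(x,y)f\,dy$. If not, apply the bound for the
smaller tree to $h_2(x,y)f$ and $f'$ with $y$ fixed, and then use the
Cauchy--Schwarz inequality in $y$. The last edge contributes $K$, for a
total of $K\epsilon^{k-2}$.
\end{proof}

\begin{corollary}
Let $a\in L^2(\R^d)\cap L^\infty(\R^d)$ be real and even, with
$\widehat a\in L^\infty$, and let $n\ge2$. A translation invariant process
of density $\rho$ satisfying \eqref{super} exists in each of the following
cases.

\smallskip\noindent
(a) $h_2(x,y)=a(x-y)$, the function $1+a$ is nonnegative and bounded away
from zero outside some ball, and $\rho$ is sufficiently small.

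\smallskip\noindent
(b) $h_2(x,y)=a(x-y)/\rho$, $\essinf(1+\widehat a)>0$, and $\rho$ is
sufficiently large.
\end{corollary}

\begin{proof}
(a) Center the ball at the origin. Write $1+a=\chi\cdot(1+a')$, with
$\chi=\min\{1+a,1\}$ and $a'=\max\{a,0\}$ inside the ball, and $\chi=1$,
$a'=a$ outside it. Then $\|a'\|<\infty$ and $1+a'$ is bounded away from
zero. Each graph is homogeneous in $a'$, so the proof of
Lemma~\ref{graph} shows that the Ursell functions formed from $a'$ have
finite norm. Apply Theorem~\ref{lowthm}.

(b) Apply Lemma~\ref{graph} with $\epsilon=O(\rho^{-1/2})$, and then
Theorem~\ref{highthm}.
\end{proof}

For example, (a) applies on the line to $a(x)=\pm(\sin x)/x$, which is not
absolutely integrable. In (b) the quantity $\rho\int|h_2|=\int|a|$, which
must be small in \cite{AS,KLS07,Fr}, may be arbitrarily large or infinite.

\appendix
\section{Functionals of a Poisson process}

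Let $\eta$ be a Poisson process with finite intensity $\mu$. The following
standard facts may be found in \cite{La}. The Mecke formula states that
\begin{equation}\label{mecke}
 E\sum_{x\in\eta^{(r)}}V(x;\eta-x)=\int E\,V(x;\eta)\,dx.
\end{equation}
For a bounded function $a$ on $X^q$ the multiple integral is defined, for
every configuration, by
\begin{equation}\label{Iq}
 I_q(a)=\sum_{J\subset\{1,\ldots,q\}}(-1)^{q-|J|}
   \sum_{t_J\in\eta^{(|J|)}}\int a(t)\,dt_{J^c}.
\end{equation}
It depends only on the symmetrization of $a$. For symmetric $a$ we have
$D_yI_q(a)=qI_{q-1}(a(y,\cdot))$, and hence
\begin{equation}\label{shift}
 I_q(a)(\eta+\omega)=\sum_{\omega'\subset\omega,\ |\omega'|\le q}
   \frac{q!}{(q-|\omega'|)!}\,I_{q-|\omega'|}(a(\omega',\cdot))(\eta).
\end{equation}
Integrals of different orders are orthogonal, and
$E\,I_q(a)^2=q!\|a\|_2^2$. Every square integrable $V$ has the chaos
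expansion $V=\sum_pI_p(V_p)$, where $V_p(w)=E\,D_wV/p!$. The
Kabanov--Skorohod integral
\[
 \delta_xV=\sum_{x\in\eta}V(x;\eta-x)-\int V(x;\eta)\,dx
\]
is adjoint to $D$ and maps $I_p(b(x,\cdot))$ to $I_{p+1}(b)$. For a tuple
of variables, $\delta$ denotes the iterate. Finally, for bounded symmetric
$a$ and $b$,
\begin{multline}\label{prod}
 I_q(a)I_p(b)=\sum_{\substack{i+j+l=q\\ j+l\le p}}
   \frac{q!}{i!\,j!\,l!}\,\frac{p!}{(p-j-l)!}\\
 \times I_{p+i-l}\Bigl(\int a(t_1,t_2,t_3)\,b(t',t_2,t_3)\,dt_3\Bigr),
\end{multline}
where $t_1,t_2,t_3,t'$ are tuples of lengths $i,j,l,p-j-l$.

The next lemma uses the functionals and norms of Section~\ref{estproof}.
Its constants depend only on $s$, $r$ and $q$.

\begin{lemma}\label{calc}
(a) If $V$ depends only on $\eta$, then
$\tn V_{s+1}\le|EV|+C\tn{D_yV}_s$, with $y$ integrated.

\smallskip\noindent
(b) For a functional $V$ whose variables include $x\in X^r$,
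\[
 \tn{\textstyle\sum_{x\in\eta^{(r)}}V(x;\eta-x)}_s\le
  C\sum_{J\subset\{1,\ldots,r\}}\tn{\textstyle\int V\,dx_J}_{s+r}.
\]
(c) Let $a(y,x,t)$ be bounded and symmetric in $t\in X^q$, where $y$ and
$x$ are possibly empty tuples. Suppose that for every splitting
$t=(t_1,t_2,t_3)$ into possibly empty groups, and every fixed $t_2$, it is
the kernel of an operator of norm at most $1$ from $L^2(dx\,dt_3)$ to
$L^2(dy\,dt_1)$. Then
\[
 \tn{\textstyle\int I_q(a(y,x,\cdot))V(x)\,dx}_s\le C\tn V_{s+2q}.
\]
\end{lemma}

\begin{proof}
By the chaos expansion, $\tn V_s^2$ is comparable to
\[
 \sum_p(1+p)^s\int E\,|I_p(V_p(x))|^2\,dx .
\]
This proves (a), and shows that both $D$ and $\delta$ are bounded from
$\tn\cdot_{s+1}$ to $\tn\cdot_s$. The sum in (b) equals
$\sum_J\delta_{x_{J^c}}\int V\,dx_J$, which proves (b).

For (c), suppose first that the chaos expansion of $V$ is finite. By
\eqref{prod}, the functional to be estimated equals
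\[
 \sum_{i+j+l=q}\frac{q!}{i!\,j!\,l!}\ \delta_{t_1}\delta_{t_2}
  \iint a(y,x,t_1,t_2,t_3)\,D_{t_2}D_{t_3}V(x)\,dx\,dt_3 .
\]
The integral operator here is a deterministic contraction, and so
increases none of the norms. The operators $\delta$ and $D$ raise the
index $s$ by $(i+j)+(j+l)\le2q$. This gives the estimate. A general
functional has finite norms of all orders, so its truncated chaos
expansions converge to it in each of them, and the estimate passes to the
limit.
\end{proof}

\end{document}
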